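\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the characterization of the equilibria of four-wave collision kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Breden and Desvillettes stating that, for a nondegenerate dispersion law $\omega$, the locally integrable collision invariants of a four-wave kernel are the functions $a+b\cdot v+c\,\omega(v)$. An average over two consecutive collisions shows that every invariant is of class $\CC^1$, and a triangle of group velocities then determines its gradient. No weak derivative is used. The proof works in every dimension $d\geq2$, removes a technical assumption on $\omega$, and extends to invariants which are only measurable.
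\end{abstract}

\bigskip

\noindent
{\bf Key words:} weak turbulence, collision invariants, H-theorem, functional equations

\section{Introduction}\label{intro}

In weak turbulence theory, waves with dispersion law $\omega$ are described by a density $f(t,v)\geq0$, where $v\in\R^d$ is the wave vector (cf.~\cite{ZLF}). When four-wave interactions dominate, this density solves $\pa_tf=Q_W(f)$, with
\begin{align*}
Q_W(f)(v)=\int & W\,ff_*f'f_*'\,\Big(\frac1f+\frac1{f_*}-\frac1{f'}-\frac1{f_*'}\Big)\\
&\times\delta_{\{v+v_*=v'+v_*'\}}\,\delta_{\{\omega(v)+\omega(v_*)=\omega(v')+\omega(v_*')\}}\,dv_*\,dv'\,dv_*'.
\end{align*}
Here $f,f_*,f',f_*'$ are the values of $f$ at $v,v_*,v',v_*'$, and $W>0$ has the usual symmetries.
\medskip

The H-theorem expresses the entropy production $\int Q_W(f)f^{-1}\,dv$ as the integral of a square. For a positive equilibrium this square vanishes, so that $g=1/f$ satisfies
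\begin{equation}\label{eq:inv}
g(v)+g(v_*)=g(v')+g(v_*')
\end{equation}
whenever
\begin{equation}\label{eq:res}
v+v_*=v'+v_*',\qquad \omega(v)+\omega(v_*)=\omega(v')+\omega(v_*').
\end{equation}
The classical and relativistic Boltzmann equations lead to the same problem, with $g=\ln f$ and $\omega(v)=|v|^2$ or $\sqrt{1+|v|^2}$. Breden and Desvillettes~\cite{BD} proved, for very general $\omega$, that the only solutions are the combinations of mass, momentum and energy. Our purpose is to give a simpler proof of their result.
\medskip

Throughout the paper, $d\geq2$, $\Omega\subset\R^d$ is open and connected, and $\omega\in\CC^2(\Omega,\R)$. The setting of~\cite{BD} is $\Omega=\R^d\setminus\{0\}$. Our only further assumption on $\omega$ concerns the group velocities $\nabla\omega(v)$:
\begin{equation}\label{hyp}
\nabla\omega(\Omega)\ \text{is not contained in an affine line.}
\end{equation}
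For differentiable $g$, the result reads as follows.

\begin{theorem}\label{th:smooth}
Assume~\eqref{hyp}. If $g\in\CC^1(\Omega,\R)$ satisfies~\eqref{eq:inv} for all $v,v_*,v',v_*'\in\Omega$ related by~\eqref{eq:res}, then $g(v)=a+b\cdot v+c\,\omega(v)$ on $\Omega$, for some $a,c\in\R$ and $b\in\R^d$.
\end{theorem}

When $g$ is defined only almost everywhere, we follow~\cite{BD} and read~\eqref{eq:inv} in local parametrizations of~\eqref{eq:res}. Set
\[
A=\{(v,v_*)\in\Omega^2,\ \nabla\omega(v)\neq\nabla\omega(v_*)\},
\]
and associate with $(v,v_*)\in A$ the hyperplane
\[
H(v,v_*)=\big(\nabla\omega(v)-\nabla\omega(v_*)\big)^\perp .
\]
A \emph{chart} at $(\bar v,\bar v_*)\in A$ is an $\R^d$-valued $\CC^2$ map $\psi=\psi(v,v_*,\sigma)$, defined near $(\bar v,\bar v_*,0)$ in $A\times\R^{d-1}$, such that
\begin{gather}
\psi(v,v_*,0)=0,\qquad \rank D_\sigma\psi(\bar v,\bar v_*,0)=d-1,\label{eq:chart1}\\
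\omega(v)+\omega(v_*)=\omega(v-\psi)+\omega(v_*+\psi).\label{eq:chart2}
\end{gather}

\begin{lemma}\label{lem:chart}
Every point $(\bar v,\bar v_*)\in A$ has a chart. For any chart $\psi$ at this point, the range of $D_\sigma\psi(\bar v,\bar v_*,0)$ is $H(\bar v,\bar v_*)$.
\end{lemma}

We call a measurable function $g:\Omega\to\R$ a \emph{collision invariant} if every $(\bar v,\bar v_*)\in A$ has a chart $\psi$ such that
\begin{equation}\label{eq:ae}
g(v)+g(v_*)=g(v-\psi(v,v_*,\sigma))+g(v_*+\psi(v,v_*,\sigma))
\end{equation}
for a.e.\ $(v,v_*,\sigma)$ near $(\bar v,\bar v_*,0)$. Since $\psi(v,v_*,0)=0$, the four arguments of $g$ in~\eqref{eq:ae} are submersions near that point, so they pull null sets back to null sets. The definition is therefore unaffected by a modification of $g$ on a null set, and we always work with Borel representatives. By Fubini's theorem, it is equivalent to require~\eqref{eq:ae} for a.e.\ $(v,v_*)$ and a.e.\ $\sigma$, as is done in~\cite{BD}.
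\medskip

The main result is the following.

\begin{theorem}\label{th:main}
Assume~\eqref{hyp}, and let $g\in L^1_{loc}(\Omega,\R)$ be a collision invariant. Then, for some $a,c\in\R$ and $b\in\R^d$,
\[
g(v)=a+b\cdot v+c\,\omega(v)\qquad\text{for a.e. }v\in\Omega.
\]
\end{theorem}

The next remark compares these assumptions with the original ones.

\begin{remark}\label{rem}
Theorems~\ref{th:smooth} and~\ref{th:main} contain Theorems~1.1 and~1.3 of~\cite{BD}. There, $d\in\{2,3\}$ and $1,\pa_i\omega,\pa_j\omega$ are linearly independent for some $i\neq j$. This means that the projection of $\nabla\omega(\Omega)$ on the $(i,j)$ coordinate plane lies in no line, and it implies~\eqref{hyp}. Theorem~1.3 of~\cite{BD} also requires the boundary of $A$ to be a null set, which we do not need.

Assumption~\eqref{hyp} is necessary in Theorem~\ref{th:main} (compare~\cite[Remark~1.4]{BD}). Indeed, suppose that $\nabla\omega(\Omega)\subset p+\R e$ with $e\neq0$. Then $\omega(v)-p\cdot v$ is locally constant in the directions orthogonal to $e$, so any linear isomorphism $\sigma\mapsto\psi(\sigma)$ from $\R^{d-1}$ to $e^\perp$ is a chart at every point of $A$. Hence every measurable function of $e\cdot v$ is a collision invariant.
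\end{remark}

For $\omega(v)=|v|^2$, the problem goes back to Boltzmann, who treated twice differentiable $g$. We refer to~\cite{AC,Cer} for its history and for equations holding almost everywhere, and to~\cite{CK} for the relativistic case. Additional invariants of general dispersion laws were studied by Zakharov and Schulman~\cite{ZS}, in connection with integrability.

The works closest to ours are~\cite{BD} and the note of Spohn~\cite{Spohn}. Both rest on a weak form of the relation
\begin{equation}\label{eq:par}
\nabla g(v)-\nabla g(v_*)\ \perp\ H(v,v_*),\qquad (v,v_*)\in A.
\end{equation}
Spohn considers periodic dispersion laws. He turns~\eqref{eq:par} into an identity between the distributional Hessians of $g$ and $\omega$, and solves it by inverting the latter. He thus assumes that the Hessian of $\omega$ is invertible outside a set of positive codimension. This is much stronger than~\eqref{hyp}: it fails for instance for $\omega(v)=|v|$.

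Breden and Desvillettes obtain the weak form of~\eqref{eq:par} by differentiating the inverse of the collision map and its Jacobian with respect to $\sigma$, and then using an identity for the curl. They extend it to $\Omega^2$ with a partition of unity and a cutoff near the complement of $A$, which is where the boundary of $A$ plays a role. They next compute $\pa_ig$ and $\pa_jg$ from a $3\times3$ Gram system, made invertible by a compactness lemma. A further lemma on quadratic relations removes the superfluous coefficients.
\medskip

All these steps can be avoided by proving first, directly from~\eqref{eq:ae}, that $g$ is of class $\CC^1$. In a collision close to the trivial one, the partner $v_*$ and its outgoing value can be moved in all directions, but $v$ is displaced (to first order) only along $H(v,v_*)$. Two consecutive collisions with well-chosen partners displace $v$ in all directions. They express $g(v)$ through five other values of $g$, each of which becomes a $\CC^1$ function of $v$ once averaged over the parameters of the collisions. Relation~\eqref{eq:par} then holds pointwise, and a few lines of affine geometry solve it.

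The tools are classical. Gaining regularity by integrating a functional equation in a parameter is a standard device, see Kac~\cite{Kac} and J\'arai~\cite{Jarai}, and Lemma~\ref{lem:average} below is a form of it. Iterated collisions are also a known source of regularity for Boltzmann's gain operator, see for example~\cite{Abr}. Our solution of~\eqref{eq:par} adapts the usual proof that a dilatation is determined by the images of two points~\cite[Chapter~II]{Artin}. Our contribution is to use the two-collision identity~\eqref{eq:two} to make these tools apply under the sole assumption~\eqref{hyp}. None of the cited results is used in the proofs.
\medskip

The same identity allows us to drop the integrability assumption, by an argument in the manner of Steinhaus~\cite{Steinhaus} (see also~\cite{Jarai}). This is useful for equilibria, since integrability of $f$ does not imply local integrability of $1/f$.

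\begin{theorem}\label{th:meas}
Under assumption~\eqref{hyp}, the conclusion of Theorem~\ref{th:main} holds for every measurable collision invariant $g:\Omega\to\R$.
\end{theorem}

Section~\ref{sec2} contains the complete proofs of Theorems~\ref{th:main} and~\ref{th:smooth}. Theorem~\ref{th:meas} is deduced in Section~\ref{sec3}.

\section{Proof of the main result}\label{sec2}

We first check the statement on charts, whose construction is that of~\cite{BD}.

\begin{proof}[Proof of Lemma~\ref{lem:chart}]
The function $\omega(v)+\omega(v_*)-\omega(v-z)-\omega(v_*+z)$ vanishes for $z=0$, and its gradient in $z$ at $(\bar v,\bar v_*,0)$ is $\nabla\omega(\bar v)-\nabla\omega(\bar v_*)\neq0$. By the implicit function theorem, its zero set is locally of the form $z=\psi(v,v_*,\sigma)$, where $\psi$ is $\CC^2$ and $\sigma$ consists of $d-1$ of the coordinates of $z$. This $\psi$ is a chart.

For any chart, differentiating~\eqref{eq:chart2} in $\sigma$ shows that the range of $D_\sigma\psi(\bar v,\bar v_*,0)$ lies in $H(\bar v,\bar v_*)$. Both spaces have dimension $d-1$ by~\eqref{eq:chart1}.
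\end{proof}

We need two elementary lemmas. Let us say that three points of $\Omega$ form a \emph{triangle} if their images under $\nabla\omega$ do not lie on a line. Assumption~\eqref{hyp} says that a triangle exists.

\begin{lemma}\label{lem:triangle}
(i) If $v,w_1,w_2$ form a triangle, then $(v,w_1),(v,w_2)\in A$ and
\[
H(v,w_1)+H(v,w_2)=\R^d.
\]
(ii) If $w_1,w_2,w_3$ form a triangle, then every $v\in\Omega$ forms a triangle with two of them.
\end{lemma}

\begin{proof}
In (i), the vectors $\nabla\omega(v)-\nabla\omega(w_k)$, $k=1,2$, are linearly independent, so the hyperplanes orthogonal to them are distinct. In (ii), the three lines joining the points $\nabla\omega(w_k)$ in pairs have no common point, so one of them misses $\nabla\omega(v)$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $\Phi=\Phi(v,y)$ be an $\Omega$-valued $\CC^2$ map defined near $(\bar v,\bar y)\in\R^d\times\R^N$, such that $D_y\Phi(\bar v,\bar y)$ is onto. Let $B$ and $B'$ be small enough open balls centered at $\bar v$ and $\bar y$. Then, for all $h\in L^1_{loc}(\Omega)$ and $\chi\in\CC^1_c(B')$, the function
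\[
v\mapsto\int h(\Phi(v,y))\,\chi(y)\,dy
\]
is well defined and of class $\CC^1$ on $B$.
\end{lemma}

\begin{proof}
Choose a linear map $L:\R^N\to\R^{N-d}$ such that $(D_y\Phi(\bar v,\bar y),L)$ is invertible. For small $B$ and $B'$, the map $\Theta(v,y)=(v,\Phi(v,y),Ly)$ is a $\CC^2$ diffeomorphism from $B\times B'$ onto an open set $O$. Write its inverse as $(v,u,s)\mapsto(v,Y(v,u,s))$. For fixed $v\in B$, the change of variables $y=Y(v,u,s)$ gives
\[
\int h(\Phi(v,y))\,\chi(y)\,dy=\int_{\Omega\times\R^{N-d}} h(u)\,K(v,u,s)\,du\,ds,
\]
where $K=\chi(Y)\,|\det D_{(u,s)}Y|$ on $O$ and $K=0$ elsewhere. The function $K$ is $\CC^1$ on $O$. For $v$ in any closed ball $C\subset B$, it vanishes outside the compact subset $\Theta(C\times\supp\chi)$ of $O$. Hence $K$ is $\CC^1$ on $B\times\Omega\times\R^{N-d}$, the integrals converge absolutely, and the right-hand side is $\CC^1$ in $v$ by dominated convergence.
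\end{proof}

The central step of the proof is the following regularity statement.

\begin{proposition}\label{prop:reg}
Under the assumptions of Theorem~\ref{th:main}, $g$ coincides a.e.\ with a function of $\CC^1(\Omega,\R)$.
\end{proposition}

\begin{proof}
Continuous representatives agree on overlaps, so it is enough to work near a given $\bar v\in\Omega$. By~\eqref{hyp} and Lemma~\ref{lem:triangle}~(ii), there is a triangle $\bar v,\bar w_1,\bar w_2$. For $k=1,2$, let $\psi_k$ be a chart at $(\bar v,\bar w_k)$ for which~\eqref{eq:ae} holds.

We let $v$ collide with $w_1$, and the outgoing wave with $w_2$. That is, for $v$ near $\bar v$ and $y=(w_1,w_2,\sigma_1,\sigma_2)$ near $\bar y=(\bar w_1,\bar w_2,0,0)$, we define the $\CC^2$ maps
\[
z_1=\psi_1(v,w_1,\sigma_1),\qquad z_2=\psi_2(v-z_1,w_2,\sigma_2).
\]
Since $z_k=0$ whenever $\sigma_k=0$, and by Lemma~\ref{lem:chart}, we have at the point $(\bar v,\bar y)$:
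\begin{equation}\label{eq:dz}
\begin{gathered}
D_{\sigma_k}z_k\ \text{has range } H(\bar v,\bar w_k),\\
\text{all other first partial derivatives of $z_k$ vanish.}
\end{gathered}
\end{equation}
In particular, $(v,y)\mapsto(v-z_1,y)$ is a local diffeomorphism fixing $(\bar v,\bar y)$, and it preserves null sets. We may therefore apply~\eqref{eq:ae} to both collisions: for a.e.\ $(v,y)$ near $(\bar v,\bar y)$,
\begin{align*}
g(v)+g(w_1)&=g(v-z_1)+g(w_1+z_1),\\
g(v-z_1)+g(w_2)&=g(v-z_1-z_2)+g(w_2+z_2).
\end{align*}
Adding these relations, we obtain
\begin{equation}\label{eq:two}
g(v)=g(v-z_1-z_2)+\sum_{k=1}^2\big(g(w_k+z_k)-g(w_k)\big).
\end{equation}

Each of the five arguments of $g$ on the right-hand side has a surjective differential in $y$ at $(\bar v,\bar y)$. Indeed, by~\eqref{eq:dz}, the derivatives of $w_k$ and of $w_k+z_k$ with respect to $w_k$ are the identity. The derivative of $v-z_1-z_2$ with respect to $(\sigma_1,\sigma_2)$ has range $H(\bar v,\bar w_1)+H(\bar v,\bar w_2)$, which is $\R^d$ by Lemma~\ref{lem:triangle}~(i).

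Take $B$ and $B'$ so small that~\eqref{eq:two} holds a.e.\ on $B\times B'$ and that Lemma~\ref{lem:average} applies to these five maps. Multiply~\eqref{eq:two} by a nonnegative $\chi\in\CC^1_c(B')$ of integral $1$, and integrate in $y$. For a.e.\ $v\in B$, this expresses $g(v)$ as a sum of five $\CC^1$ functions of $v$.
\end{proof}

It remains to identify the gradient of $g$.

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:reg}, we may assume that $g\in\CC^1(\Omega,\R)$. For each $(\bar v,\bar v_*)\in A$, identity~\eqref{eq:ae} then holds everywhere near $(\bar v,\bar v_*,0)$, by continuity. Differentiating it in $\sigma$ at this point and using Lemma~\ref{lem:chart}, we get~\eqref{eq:par}.

Fix a triangle $w_1,w_2,w_3$. By~\eqref{eq:par}, there is $c\in\R$ such that
\[
\nabla g(w_1)-\nabla g(w_2)=c\,\big(\nabla\omega(w_1)-\nabla\omega(w_2)\big).
\]
Set $b=\nabla g(w_1)-c\,\nabla\omega(w_1)$ and $R=\nabla g-b-c\,\nabla\omega$. Then $R(w_1)=R(w_2)=0$, and
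\[
R(v)-R(v_*)\perp H(v,v_*)\qquad\text{for all }(v,v_*)\in A.
\]
By Lemma~\ref{lem:triangle}~(i), if $R$ vanishes at two points of a triangle, its value at the third is orthogonal to $\R^d$, hence zero. This gives first $R(w_3)=0$, and then $R=0$ on $\Omega$ by Lemma~\ref{lem:triangle}~(ii). As $\Omega$ is connected, $g(v)-b\cdot v-c\,\omega(v)$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Charts exist by Lemma~\ref{lem:chart}, and in any chart the points $v'=v-\psi$, $v_*'=v_*+\psi$ satisfy~\eqref{eq:res}. Thus $g$ is a collision invariant of class $\CC^1$, and the preceding argument applies.
\end{proof}

\section{Proof of Theorem~\ref{th:meas}}\label{sec3}

In view of Theorem~\ref{th:main}, it is enough to show that $g$ is essentially bounded near each $\bar v\in\Omega$. The derivation of~\eqref{eq:two} did not use the integrability of $g$. We keep $B$, $B'$ and $\chi$ as in the proof of Proposition~\ref{prop:reg}, and denote by $\Phi_1,\dots,\Phi_5$ the arguments of $g$ on the right-hand side of~\eqref{eq:two}. For $M>0$, let
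\[
I_M(v)=\sum_{j=1}^5\int \mathbf{1}_{\{|g|>M\}}(\Phi_j(v,y))\,\chi(y)\,dy .
\]
Since $g$ is finite, dominated convergence gives an $M$ such that $I_M(\bar v)<1$. By Lemma~\ref{lem:average}, $I_M$ is continuous, so $I_M(v)<1$ for all $v$ near $\bar v$.

For each such $v$, the set of $y\in B'$ at which all five numbers $|g(\Phi_j(v,y))|$ are at most $M$ has positive measure, because $\chi\,dy$ is a probability measure. For almost every such $v$, this set therefore contains a point $y$ at which~\eqref{eq:two} holds. Hence $|g|\leq5M$ a.e.\ near $\bar v$. \hfill$\qed$

\end{document}
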